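\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,hyperref}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\title[Exact solutions in three-dimensional cones]{Staying ahead against all odds: exact solutions in three-dimensional cones}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Brownian motion in cones; Hitting probabilities; Walks in the octant; Capture problem; D-finite functions; Spherical triangles}
\subjclass{Primary 60J65; Secondary 60G50; 35P05; 05A15}

\begin{document}

\begin{abstract}
For Brownian motion in a polyhedral cone of $\mathbb R^3$, we study the exit face and the exit distance. We prove that the Mellin transform of their law is a D-finite function of the starting point if and only if the reflections in the faces generate a finite group. The same criterion holds, apart from one explicit family, for the positive harmonic function that governs long survival. For several classical cones we also find an operator of order four or six that preserves the Dirichlet eigenspaces. This leads to an exact solution of the problem of one particle staying ahead of three others: its exponent, previously accessible only numerically, is determined by two explicit equations built on a three-term recurrence. The results apply to a four-particle nucleosome model, to three-dimensional Kreweras walks and to the corner of a cube.
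\end{abstract}

\maketitle

\section{Introduction}

Let a standard Brownian motion $Z$ start from a point $x$ of a polyhedral cone $K\subset\mathbb R^3$, and let $\tau$ be its exit time. We study the place where it leaves, and the unlikely event that it survives for a long time. The latter is governed by the positive harmonic function $u$ that vanishes on $\partial K$. This function is homogeneous of some degree $p>0$, and
\begin{equation}\label{tail}
\mathbb P_x[\tau>t]\sim \varkappa\, u(x)\,t^{-p/2},\qquad t\to\infty,
\end{equation}
see \cite{BS,DeB}. Denisov and Wachtel \cite{DW} showed that the same $p$ and $u$ describe zero-drift random walks in convex cones. In the plane, these objects are obtained from a conformal map. In space, $p(p+1)$ is the first Dirichlet eigenvalue of a spherical polygon, and conformal invariance is lost. We ask for which cones the problem can still be solved.

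Our first motivation is the model of nucleosome shifting analyzed by van Leeuwaarden and Raschel \cite{LR}. Three ordered particles move on a line at rates given by their weights, and their two gaps form a walk in the quarter plane. In \cite{LR} the probability that a given gap closes first is computed exactly, for the walk and for its continuum limit. With four particles of weights $w_1,\ldots,w_4$, the continuum limit is a Brownian motion in a trihedral cone with dihedral angles
\begin{equation}\label{nucl}
\frac\pi2,\qquad \arccos\frac{w_2}{\sqrt{(w_1+w_2)(w_2+w_3)}},\qquad \arccos\frac{w_3}{\sqrt{(w_2+w_3)(w_3+w_4)}}.
\end{equation}

A second application is the leader problem, also known as the capture problem \cite{bA,BG,RT}. Let $Z^0,\ldots,Z^3$ be independent Brownian motions on the line, and ask that $Z^0$ stay ahead of the other three. In the orthonormal coordinates
\begin{equation*}
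x_j=Z^0+Z^j-\tfrac12(Z^0+Z^1+Z^2+Z^3),\qquad j=1,2,3,
\end{equation*}
this means staying in
\begin{equation}\label{leader}
K_*=\{x_1+x_2>0,\ x_1+x_3>0,\ x_2+x_3>0\},
\end{equation}
whose three dihedral angles equal $2\pi/3$. This is also the cone of three-dimensional Kreweras walks, a central example in the enumeration of octant walks \cite{BBKM,BPRT}. Its exponent $p=1.825757\ldots$ has been computed by finite elements \cite{BPRT} and enclosed to high precision by Dahne and Salvy \cite{DS}. To our knowledge, no exact description of $p$ or $u$ was available.

A third application is the complement of an octant. Here $\tau$ is the first time at which three independent particles are all on the same prescribed side of the origin. The function $u$ also describes the electric field at the corner of a conducting cube, a classical problem studied by Fichera \cite{Fi}.

The trihedral cones solved so far are the chambers of finite reflection groups and the cones with two right angles, see \cite{BB,BPRT,GHR}. The last two examples are of neither kind, and \eqref{nucl} is so only for special weights. We show below that the solvable class is considerably larger, and we determine it.

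\section{Main results}

Write $T=K\cap\mathbb S^2$. Our standing assumption is the following.
\begin{enumerate}[label=(H\arabic*),ref={\rm(H\arabic*)}]
\item\label{H1} The domain $T$ is bounded by a simple closed curve made of $n\geq3$ geodesic arcs, with interior angles in $(0,2\pi)\setminus\{\pi\}$.
\end{enumerate}
Convexity is not required. The faces and edges of $K$ are the cones over the sides and vertices of $T$. Let $W\subset O(3)$ be the group generated by the reflections in the planes of the faces. It is a quotient of the usual group of the walk when $K$ comes from a small-step octant model \cite{GHR}.

Let $\Delta$ be the Laplacian of $\mathbb S^2$, and let $E(\lambda)$ be the space of Dirichlet eigenfunctions of $-\Delta$ on $T$ with eigenvalue $\lambda$. Then $u(x)=|x|^pf_1(x/|x|)$, where $f_1>0$ spans $E(p(p+1))$. For a face $F$ and $s\in i\mathbb R$, put
\begin{equation*}
h_{F,s}(x)=\mathbb E_x\big[\,|Z_\tau|^s\,;\ Z_\tau\in F\big].
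\end{equation*}
These functions determine the joint law of the exit face and the exit distance. In particular, $h_{F,0}$ is the probability of hitting $F$ before the other faces.

An analytic function is \emph{D-finite} if its partial derivatives span a finite-dimensional space over $\mathbb C(x_1,x_2,x_3)$. For small-step walks in the quarter plane, D-finiteness is the usual test of solvability, and it is tied to the finiteness of the group \cite{BMM,KR}. Our first result is a three-dimensional counterpart for the continuum limit. It has one exception. We call $T$ \emph{birectangular} if it is $\{0<\theta<\pi/2,\ 0<\varphi<\alpha\}$ in some spherical coordinates. In that case $u=x_3\,\mathrm{Im}\,(x_1+ix_2)^{\pi/\alpha}$ is D-finite for every $\alpha$.

\begin{thm}\label{main}
Under \ref{H1}, the following are equivalent:
\begin{enumerate}[label={\rm(\roman*)}]
\item the group $W$ is finite;
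\item $h_{F,s}$ is D-finite for every face $F$ and every $s\in i\mathbb R$;
\item the hitting probability $h_{F,0}$ is D-finite for every face $F$.
\end{enumerate}
If $T$ is not birectangular, they are also equivalent to
\begin{enumerate}[label={\rm(\roman*)},resume]
\item $u$ is D-finite.
\end{enumerate}
Moreover, if $W$ is finite, then $|x|^\nu f(x/|x|)$ is D-finite for every $f\in E(\nu(\nu+1))$.
\end{thm}

For $s=0$ the problem is conformally invariant, and for triangles the equivalence of (i) and (iii) is essentially Schwarz's theory of algebraic triangle maps. The substance of the theorem is that a finite group suffices for $s\neq0$ and for the eigenfunctions, even when the reflection principle fails because of singularities along the edges. We make no claim about the generating functions of the lattice walks themselves.

The proof applies rotation operators to a solution and counts the singularities that they create. This idea comes from the work of Sato, Miwa and Jimbo \cite{SMJ} on branched solutions in the plane; see \cite{PBT} for the hyperbolic disc. In diffraction theory, Shanin \cite{Sh} derived such equations for a sphere with a cut, and Craster and Shanin \cite{CS} used invariant operators for planar domains with rational angles. Rotation fields also appear in the study of two-valued eigenfunctions by Taubes and Wu \cite{TW}. The final dimension count is in the manner of Lipshitz \cite{Li}.

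For some cones, one explicit operator serves for all eigenfunctions. Let $L=(L_1,L_2,L_3)=x\wedge\nabla$, so that $\Delta=L_1^2+L_2^2+L_3^2$. Define
\begin{equation*}
Q_4=\sum_{j=1}^3L_j^4,\qquad
Q_6^\kappa=\sum_{j=1}^3L_j^6-\Big(\frac32\Delta+\kappa\Big)Q_4,\qquad
Q_{\rm ico}=\sum_{a}(a\cdot L)^6,
\end{equation*}
where $a$ runs over unit vectors on the six five-fold axes of a regular icosahedron. The \emph{octahedral mirrors} are the planes $x_i=0$ and $x_i=\pm x_j$. The \emph{icosahedral mirrors} are the fifteen symmetry planes of the icosahedron.

\begin{thm}\label{integrals}
Assume \ref{H1}. In each of the following cases, $Q$ maps every eigenspace $E(\lambda)$ into itself:
\begin{enumerate}[label={\rm(\alph*)}]
\item the sides lie on octahedral mirrors, each angle is $2\pi/3$ or of the form $\pi/k$, and $Q=Q_4$;
\item the sides lie on octahedral mirrors, each angle is $3\pi/4$ or of the form $\pi/k$, and $Q=Q_6^{14/3}$;
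\item the sides lie on icosahedral mirrors, each angle is $2\pi/5$ or of the form $\pi/k$, and $Q=Q_{\rm ico}$.
\end{enumerate}
Furthermore,
\begin{enumerate}[label={\rm(\alph*)},resume]
\item if $K$ is the complement of the closed positive octant, then $f_1$ is an eigenfunction of $Q_6^{20/3}$.
\end{enumerate}
\end{thm}

None of these operators is a polynomial in $\Delta$, so that in cases (a)--(c) the Dirichlet problem is quantum integrable. Case (a) contains the leader problem. Case (c) contains the nucleosome model with weights $(2+\sqrt5,1,1,1)$, for which \eqref{nucl} gives the icosahedral triangle $(\pi/2,2\pi/5,\pi/3)$. Case (d) is our third application. On the whole sphere, $Q_4$ is Hecht's operator from molecular spectroscopy \cite{He}. What appears to be new is that it respects a corner of angle $2\pi/3$.

We now solve the leader problem. Let $T_*=K_*\cap\mathbb S^2$. Take spherical coordinates $(\theta,\varphi)$ with pole at the center $(1,1,1)/\sqrt3$ of $T_*$, such that $\varphi=0$ passes through the midpoint $e_3=(0,0,1)$ of a side. This midpoint is at distance $\theta_0=\arccos(1/\sqrt3)$ from the pole, and the vertices are at distance $\theta_1=\arccos(1/3)$. For $\lambda=\nu(\nu+1)\in\mathbb C$ and real $m$, let
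\begin{equation}\label{R}
R_m(\theta)=\tan^m(\theta/2)\sum_{j\geq0}\frac{\prod_{i=0}^{j-1}[i(i+1)-\lambda]}{j!\,\Gamma(m+j+1)}\sin^{2j}(\theta/2).
\end{equation}
This is the Ferrers function $\mathsf P_\nu^{-m}(\cos\theta)$, see \cite[Chapter 14]{DLMF}. Put
\begin{equation*}
D(m)=\frac{\lambda^2}2+\lambda m^2-\frac{7m^4+5m^2}6,\qquad
\Pi(m)=\prod_{j=0}^2\big[\lambda-(m+j)(m+j+1)\big].
\end{equation*}
For $\mu\in\mathbb C$, define $a_0=1$, $a_1=(D(0)-\mu)/\sqrt2$ and
\begin{equation}\label{rec}
(2k+1)a_{k+1}=\sqrt2\,\big(D(3k)-\mu\big)a_k-(2k-1)\,\Pi(3k-3)\,a_{k-1},\qquad k\geq1.
\end{equation}
Finally, set
\begin{equation}\label{Phi}
\Phi_{\lambda,\mu}(\theta,\varphi)=R_0(\theta)+2\sum_{k\geq1}a_kR_{3k}(\theta)\cos(3k\varphi).
\end{equation}
We call a function on $T_*$ \emph{symmetric} if it is invariant under permutations of the coordinates.

\begin{thm}\label{exact}
The series \eqref{Phi} converges uniformly on the closure of $T_*$. Let $\Sigma$ be the set of $(\lambda,\mu)\in\mathbb C^2$ such that
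\begin{equation}\label{quant}
\Phi_{\lambda,\mu}(\theta_0,0)=0,\qquad \partial_\theta^2\Phi_{\lambda,\mu}(\theta_0,0)=0.
\end{equation}
Then $\Sigma\subset\mathbb R^2$. The functions $\Phi_{\lambda,\mu}$, $(\lambda,\mu)\in\Sigma$, belong to $E(\lambda)$ and form an orthogonal basis of the symmetric part of $L^2(T_*)$. In particular, if $(\lambda,\mu)$ is the point of $\Sigma$ with smallest $\lambda$, then
\begin{equation*}
p=\sqrt{\lambda+1/4}-1/2,\qquad u(x)=|x|^p\,\Phi_{\lambda,\mu}(x/|x|),
\end{equation*}
up to the normalization of $u$.
\end{thm}

Only symmetric eigenfunctions enter the eigenfunction expansion of $\mathbb P_x[\tau>t]$ in \cite{BS,DeB}. Theorem \ref{exact} therefore determines the whole law of the capture time, and not just its tail \eqref{tail}. The two constants are also linked by a continued fraction.

\begin{prop}\label{cf}
Let $(\lambda,\mu)$ be the point of $\Sigma$ with smallest $\lambda$, and write $D_k=D(3k+\frac32)$ and $\Pi_k=\Pi(3k+\frac32)$. Then
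\begin{equation}\label{contfrac}
D_0-\mu=\cfrac{2\cdot1^2\,\Pi_0}{D_1-\mu-\cfrac{2\cdot2^2\,\Pi_1}{D_2-\mu-\cfrac{2\cdot3^2\,\Pi_2}{D_3-\mu-\cdots}}}\,.
\end{equation}
\end{prop}

These formulas can be tested against the value $\lambda=5.159145642\ldots$ of \cite{DS}. Equation \eqref{contfrac} gives $\mu\approx17.374463$. The terms of the first series in \eqref{quant} are then
\begin{gather*}
0.0956746,\quad -0.0991409,\quad 0.0038824,\quad -0.0004893,\\
0.0000888,\quad -0.0000194,\quad 0.0000047,\quad\ldots,
\end{gather*}
and the seven displayed terms already sum to about $10^{-6}$. This check plays no role in the proofs.

The solution is exact in the same sense as the solution of the plane sector by Lam\'e functions \cite{KL}: two constants are fixed by two explicit transcendental equations. It does not decide whether $p$ is irrational.

Section \ref{sec3} proves Theorem \ref{main}. Section \ref{sec4} computes the action of the operators $Q$ near a vertex and proves Theorem \ref{integrals}. Section \ref{sec5} proves Theorem \ref{exact} and Proposition \ref{cf}.

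\section{Exact differential equations}\label{sec3}

Let $r$ denote the distance to the set of vertices of $T$. Let $\mathscr E_N(\lambda)$ be the space of solutions of $\Delta g+\lambda g=0$ in $T$ that are smooth up to the open sides and satisfy $g=O(r^{-N})$. Let $\mathscr E^0_N(\lambda)$ be the subspace of those that vanish on the open sides. Dirichlet eigenfunctions are bounded and smooth up to the open sides, so $E(\lambda)\subset\mathscr E_0^0(\lambda)$. We put $E(\lambda)=\{0\}$ when $\lambda$ is not an eigenvalue.

\subsection{Invariant operators}
Every polynomial in $L$ commutes with $\Delta$. An orthogonal map $w$ acts on the span of $L_1,L_2,L_3$ through the rotation $\det(w)w$. We call a polynomial in $L$ \emph{invariant} if it commutes with the action of $W$ on functions.

\begin{lem}\label{inv}
Let $f$ be a bounded solution of $\Delta f+\lambda f=0$ in $T$ that extends continuously by a constant to each open side. Let $P$ be an invariant polynomial in $L$ of degree at most $N$. Then $Pf\in\mathscr E_N(\lambda)$. On each side, $Pf$ is a trigonometric polynomial of degree at most $N$ in the arc length, and it is zero if $f$ is zero on that side.
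\end{lem}

\begin{proof}
Interior and boundary elliptic estimates on discs of radius proportional to $r$ show that $f$ is smooth up to the open sides, with $\nabla^kf=O(r^{-k})$. Hence $Pf\in\mathscr E_N(\lambda)$.

Place a given side on the equator, with latitude $\psi$ and longitude $\varphi$. Then
\begin{equation*}
P=\sum_{i,j} c_{ij}(\psi,\varphi)\,\partial_\psi^i\partial_\varphi^j,
\end{equation*}
where the $c_{ij}$ are trigonometric polynomials in $\varphi$ of degree at most $N$. Since $P$ commutes with $\psi\mapsto-\psi$, we have $c_{ij}(0,\varphi)=0$ for odd $i$. The equation for $f$ reads
\begin{equation*}
\partial_\psi^2f=\tan\psi\,\partial_\psi f-\cos^{-2}\psi\,\partial_\varphi^2f-\lambda f.
\end{equation*}
Differentiate it an even number of times in $\psi$ and set $\psi=0$. Only even normal derivatives occur. By induction, each $\partial_\psi^{2i}f(0,\varphi)$ is a constant multiple of the constant boundary value of $f$. The claims follow.
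\end{proof}

\subsection{Behavior at a vertex}
Take polar coordinates $(\theta,\varphi)$ at a vertex of angle $\alpha$, with the two sides at $\varphi=0$ and $\varphi=\alpha$, and put $m_j=j\pi/\alpha$. For $m\geq0$ and $j\geq1$ we have $\Gamma(m+j+1)\geq(m+1)\,j!\,\Gamma(m+1)$. Thus \eqref{R} gives
\begin{equation}\label{Rest}
R_m(\theta)=\frac{\tan^m(\theta/2)}{\Gamma(m+1)}\Big(1+O\Big(\frac{\theta^2}{m+1}\Big)\Big),
\end{equation}
uniformly for $m\geq0$ and $\theta$ bounded away from $\pi$.

For $g\in\mathscr E_N^0(\lambda)$, expand $g=\sum_{j\geq1}g_j(\theta)\sin(m_j\varphi)$ near the vertex. Each $g_j$ solves the Legendre equation of order $m_j$. Therefore
\begin{equation*}
g_j=A_jR_{m_j}+B_jS_j,
\end{equation*}
where $S_j$ is a fixed second solution with $S_j(\theta)\sim\theta^{-m_j}$ as $\theta\to0$. We call the $B_j$ the \emph{singular coefficients} of $g$.

\begin{lem}\label{vertex}
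If all singular coefficients of $g\in\mathscr E_N^0(\lambda)$ vanish at a vertex, then near that vertex
\begin{equation}\label{lead}
g=A_1R_{m_1}(\theta)\sin(m_1\varphi)+O(\theta^{m_2}),\qquad \nabla^kg=O(\theta^{m_1-k}).
\end{equation}
If they vanish at all vertices, then $g\in E(\lambda)$. Consequently, $\mathscr E_0^0(\lambda)=E(\lambda)$ and
\begin{equation*}
\dim\mathscr E_N^0(\lambda)\leq\dim E(\lambda)+2nN.
\end{equation*}
\end{lem}

\begin{proof}
Fix a small $\delta>0$. If $B_j=0$, then $g_j(\theta)=g_j(\delta)R_{m_j}(\theta)/R_{m_j}(\delta)$, and the numbers $g_j(\delta)$ are bounded. By \eqref{Rest},
\begin{equation*}
|g_j(\theta)|\leq C\big(\tan(\theta/2)/\tan(\delta/2)\big)^{m_j},\qquad\theta\leq\delta.
\end{equation*}
Summing over $j\geq2$ gives the first part of \eqref{lead}, and scaled elliptic estimates give the second. If this holds at every vertex, then $g\in H_0^1(T)$, so $g\in E(\lambda)$.

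Finally, the bound $g=O(r^{-N})$ forces $B_j=0$ when $m_j>N$. Since $\alpha<2\pi$, at most $2N$ singular coefficients remain at each vertex.
\end{proof}

\subsection{Finite groups}

\begin{prop}\label{finite}
Assume that $W$ is finite. Let $f\neq0$ be as in Lemma \ref{inv}, with $\lambda=s(s+1)$ and $s\in\mathbb C$. Then $H(x)=|x|^sf(x/|x|)$ is D-finite.
\end{prop}

\begin{proof}
\textit{Step 1. An operator that annihilates $f$.} Let $\mathscr H_N$ be the space of harmonic polynomials on $\mathbb R^3$ of degree at most $N$ that are invariant under all rotations $\det(w)w$, $w\in W$. On homogeneous harmonic polynomials of degree $k$, the identity has trace $2k+1$. A rotation of angle $\gamma\neq0$ has trace $\sin((k+\frac12)\gamma)/\sin(\gamma/2)$, which is bounded in $k$. Averaging over $W$ gives
\begin{equation*}
\dim\mathscr H_N\geq\frac{(N+1)^2}{|W|}-O(N).
\end{equation*}
For $\eta\in\mathscr H_N$, let $P_\eta$ be obtained by substituting $L$ into $\eta$ and averaging each monomial over the orderings of its factors. The map $\eta\mapsto P_\eta$ is linear and equivariant, so $P_\eta$ is invariant.

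By Lemma \ref{inv}, at most $n(2N+1)$ linear conditions on $\eta$ ensure that $P_\eta f\in\mathscr E_N^0(\lambda)$. By Lemma \ref{vertex}, at most $\dim E(\lambda)+2nN$ further conditions ensure that $P_\eta f=0$. The number of conditions is linear in $N$, while $\dim\mathscr H_N$ is quadratic. Hence $P_\eta f=0$ for some $\eta\neq0$.

\medskip
\textit{Step 2. D-finiteness.} Let $\eta_0$ be the homogeneous part of $\eta$ of top degree. This degree is positive because $f\neq0$. The function $H$ is annihilated by $x\cdot\nabla-s$, by the Laplacian of $\mathbb R^3$ and by $P_\eta$. Their principal symbols are
\begin{equation}\label{symb}
x\cdot\xi,\qquad \xi\cdot\xi,\qquad \eta_0(x\wedge\xi).
\end{equation}
A non-zero harmonic polynomial is not divisible by $y\cdot y$. So $\eta_0$ vanishes on only finitely many lines $\mathbb Cy_1,\ldots,\mathbb Cy_l$ of the irreducible cone $\{y\in\mathbb C^3:y\cdot y=0\}$.

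Suppose that $\xi\neq0$ is a common zero of \eqref{symb} over the algebraic closure of $\mathbb C(x)$, and put $y=x\wedge\xi$. As $x\cdot x\neq0$, the vector $\xi$ is not parallel to $x$, so $y\neq0$. Also $y\cdot y=(x\cdot x)(\xi\cdot\xi)-(x\cdot\xi)^2=0$. Hence $y$ is proportional to some $y_j$. This is impossible, because $x\cdot y=0$ whereas $x\cdot y_j\neq0$ in $\mathbb C(x)$.

By the Nullstellensatz, the ideal generated by \eqref{symb} in $\mathbb C(x)[\xi]$ contains all monomials of some degree $M$. Every derivative of $H$ of order at least $M$ is thus a $\mathbb C(x)$-linear combination of derivatives of lower order, and $H$ is D-finite.
\end{proof}

\subsection{Infinite groups}

\begin{lem}\label{orbit}
Let $H$ be harmonic and D-finite in $K$, and assume that it extends continuously by a constant to each open face. Let $\ell$ be an edge at no point of which $H$ extends analytically. Then the orbit $W\ell$ is finite.
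\end{lem}

\begin{proof}
Choose a basis over $\mathbb C(x)$ of the span of the derivatives of $H$, consisting of $H$ and some of its derivatives. It satisfies an integrable first-order linear system with rational coefficients. Let $\mathscr Z\subset\mathbb C^3$ be the zero set of a real squarefree polynomial $q$, chosen so that $\mathscr Z$ contains the poles of this system. Every analytic continuation of $H$ satisfies the same system, and hence continues along all paths in $\mathbb C^3\setminus\mathscr Z$.

By repeated Schwarz reflection, for each $w\in W$ there is such a continuation of the form $H_w=\pm H\circ w^{-1}+\mathrm{const}$ on $wK$. It is analytic at no point of $w\ell$. We claim that every $a\in w\ell\setminus\{0\}$ is a singular point of $\mathscr Z$. It certainly belongs to $\mathscr Z$, for otherwise $H_w$ would extend to $a$.

Suppose that $\nabla q(a)\neq0$. Take a coordinate polydisc $U$ around $a$ in which $\mathscr Z=\{z_1=0\}$. Since $q$ is real, $\mathscr Z\cap\mathbb R^3$ is a smooth surface near $a$. It therefore contains a point $b\notin w\ell$ arbitrarily close to $a$. Reflecting repeatedly in the faces that meet along $w\ell$, we find $w'$ with $w'\ell=w\ell$ such that $b$ lies in the corresponding wedge of $w'K$ or on one of its two faces. In both cases $H_{w'}$ is analytic at $b$.

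The fundamental group of $U\setminus\mathscr Z$ is generated by a small loop near $b$, so the germ of $H_{w'}$ at $b$ extends to a single-valued function on $U\setminus\mathscr Z$. Its negative Laurent coefficients in $z_1$ are holomorphic in $(z_2,z_3)$ and vanish near $b$, hence everywhere. Thus $H_{w'}$ extends holomorphically to $U$, which is a contradiction.

The singular locus of $\mathscr Z$ is an algebraic set of dimension at most one. It contains only finitely many lines, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The function $h_{F,s}$ is bounded, harmonic and homogeneous of degree $s$. Its restriction to $T$ has boundary value $1$ on one side and $0$ on the others. Proposition \ref{finite} therefore shows that (i) implies (ii). Applied to eigenfunctions, it gives (iv) and the last assertion. Clearly (ii) implies (iii).

For the converses, note that $W$ is finite as soon as two non-collinear vectors have finite orbits. Indeed, their common stabilizer has finite index and at most two elements.

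Assume (iii). The function $h_{F,0}$ is discontinuous along the edges of $F$. By Lemma \ref{orbit}, all vertices have finite orbits. There are at least three vertices, so $W$ is finite.

Assume (iv), and suppose that $W$ is infinite. In the expansion \eqref{lead} of $f_1$ we have $A_1\neq0$, because $f_1>0$. Hence $u$ is not analytic along any edge for which $\pi/\alpha$ is not an integer, and the corresponding vertex has a finite orbit. Such a vertex $v$ exists. Otherwise the Gauss--Bonnet formula would make $T$ a triangle with angles of the form $\pi/k$, which is a chamber of a finite reflection group.

Since $W$ is infinite, $\pm v$ are the only points of $\mathbb S^2$ with a finite orbit. So $W$ preserves the axis through $v$, and each side lies on a meridian or on the equator. Every vertex other than $\pm v$ then lies on the equator and has angle $\pi/2$ or $3\pi/2$. The second value is excluded, since that vertex has an infinite orbit. As $n\geq3$, some side lies on the equator. The two adjacent sides leave it at right angles into the same hemisphere, and they cannot end before the pole. Thus $T$ is birectangular.
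\end{proof}

\section{Operators that preserve the eigenspaces}\label{sec4}

In general $Pf$ is singular at the vertices. We now show that for the operators of Theorem \ref{integrals} the singular terms cancel.

\subsection{Basic properties of the ladder operators}
Fix $\lambda$ and polar coordinates $(\theta,\varphi)$ about some axis. Let $J_1,J_2,J_3$ be the components of $-iL$ in the associated frame, and put $J_\pm=J_1\pm iJ_2$. Then $J_3=-i\partial_\varphi$ and $J_\pm=e^{\pm i\varphi}(\pm\partial_\theta+i\cot\theta\,\partial_\varphi)$. Let
\begin{equation*}
Y_m=R_m(\theta)e^{im\varphi},\qquad Y_m^*=R_m(\theta)e^{-im\varphi}.
\end{equation*}
The recurrences of the Ferrers functions \cite[\S14.10]{DLMF} give, for all real $m$,
\begin{equation}\label{ladder}
J_3Y_m=mY_m,\qquad J_-Y_m=-Y_{m-1},\qquad J_+Y_m=-[\lambda-m(m+1)]\,Y_{m+1}.
\end{equation}
By \eqref{R}, the function $Y_m$ is bounded near $\theta=0$ if $m\geq0$ or if $m$ is an integer.

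For a unit vector $a$ with polar angle $\beta$ and azimuth $\gamma$,
\begin{equation}\label{aJ}
-i\,a\cdot L=\cos\beta\,J_3+\tfrac12\sin\beta\,(e^{-i\gamma}J_++e^{i\gamma}J_-).
\end{equation}
Call \emph{charge} of a word in $J_3,J_+,J_-$ the number of letters $J_+$ minus the number of letters $J_-$. If a power of \eqref{aJ} is summed over $q$ equally spaced azimuths, only the words whose charge is divisible by $q$ survive. A change in the origin of $\varphi$ multiplies the words of a given charge by a common non-zero constant.

\begin{lem}\label{action}
\begin{enumerate}[label={\rm(\alph*)}]
\item About a diagonal $(\pm1,\pm1,\pm1)$, with $\varphi=0$ passing through a coordinate half-axis at distance $\theta_0$,
\begin{equation}\label{Q4}
Q_4Y_m=D(m)Y_m-\frac{\sqrt2}6\Big[(2m+3)\,\Pi(m)\,Y_{m+3}+(2m-3)\,Y_{m-3}\Big].
\end{equation}
\item About a coordinate axis, with $\varphi=0$ a coordinate plane, $Q_4Y_m$ and $Q_6^\kappa Y_m$ are combinations of $Y_m$ and $Y_{m\pm4}$. The coefficients of $Y_{m-4}$ are, respectively,
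\begin{equation*}
\frac18\qquad\text{and}\qquad\frac{3(m-2)^2+8-2\kappa}{16}.
\end{equation*}
\item About a five-fold axis, $Q_{\rm ico}Y_m$ is a combination of $Y_m$ and $Y_{m\pm5}$. The coefficient of $Y_{m-5}$ is a non-zero constant times $2m-5$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The three coordinate half-axes have $\cos\beta=3^{-1/2}$, $\frac12\sin\beta=6^{-1/2}$ and $\gamma=0,\pm2\pi/3$. Each word of charge $\pm3$ has weight $3\cdot3^{-1/2}6^{-3/2}=\sqrt2/12$. Summing over the four positions of $J_3$ in such a word gives $-(4m+6)\Pi(m)Y_{m+3}$ and $-(4m-6)Y_{m-3}$.

The words of charge zero multiply $Y_m$ by $\frac13m^4+\frac16s_1+\frac1{12}s_2$. Here $s_1$ collects the twelve words with two letters $J_3$, and $s_2$ the six words with none. With $c=\lambda-m^2$, \eqref{ladder} gives
\begin{align*}
s_1&=(c-m)(6m^2+4m+1)+(c+m)(6m^2-4m+1),\\
s_2&=4c^2+(c-m)(c-3m-2)+(c+m)(c+3m-2).
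\end{align*}
Expanding, we find $\frac13m^4+\frac16s_1+\frac1{12}s_2=D(m)$.

(b) The part of charge $-4$ in $J_1^4+J_2^4$ is $\frac18J_-^4$. In $J_1^6+J_2^6$ it is $\frac1{32}\sum_{j=0}^5J_-^{5-j}J_+J_-^j$, which maps $Y_m$ to
\begin{equation*}
\frac1{32}\sum_{j=0}^5\big[\lambda-(m-j)(m-j+1)\big]Y_{m-4}=\frac{6\lambda-6(m-2)^2-16}{32}\,Y_{m-4}.
\end{equation*}
It remains to use $L_j^4=J_j^4$, $L_j^6=-J_j^6$ and $\Delta=-\lambda$.

(c) One of the six axes contributes $-J_3^6$. The other five have $\cos\beta=5^{-1/2}$ and equally spaced azimuths. A word of length six and charge $-5$ has five letters $J_-$ and one letter $J_3$. Summing over the position of $J_3$ produces the factor $\sum_{j=0}^5(m-j)=3(2m-5)$.
\end{proof}

\subsection{Proof of Theorem \ref{integrals}}
Let $f\in E(\lambda)$, with $f=f_1$ in case (d). The operator $Q$ commutes with the reflections in all mirrors of the relevant family. By Lemma \ref{inv}, $Qf\in\mathscr E_6^0(\lambda)$. By Lemma \ref{vertex}, it is enough to show that the singular coefficients of $Qf$ vanish. Near a vertex,
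\begin{equation}\label{expf}
f=\frac1{2i}\sum_{j\geq1}A_j\big(Y_{m_j}-Y_{m_j}^*\big),\qquad m_j=j\pi/\alpha.
\end{equation}
By the proof of Lemma \ref{vertex}, this series converges geometrically, with all derivatives, for small $\theta>0$.

If $\alpha=\pi/k$, all $m_j$ are integers. Then \eqref{expf} defines a smooth function in a full neighborhood of the vertex, and $Qf$ is bounded there.

Any other vertex lies on an axis of order $q$, with $q=3,4,5,4$ in cases (a), (b), (c), (d), and $q$ is a multiple of $\pi/\alpha$. Since $Q$ commutes with $\varphi\mapsto-\varphi$, Lemma \ref{action} shows that it maps $Y_m-Y_m^*$ to a combination of the functions $Y_{m'}-Y_{m'}^*$ with $m'\in\{m,m\pm q\}$. An unbounded term can thus arise only from a non-integer $m_j<q$. These values are as follows.
\begin{itemize}
\item In case (a), $m=3/2$, where $2m-3=0$.
\item In case (b), $m=4/3$ and $m=8/3$, where $3(m-2)^2+8=28/3=2\kappa$.
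\item In case (c), $m=5/2$, where $2m-5=0$.
\item In case (d), $\alpha=3\pi/2$. The function $f_1$ is symmetric about the bisector, so only odd $j$ occur in \eqref{expf}. This leaves $m=2/3$ and $m=10/3$, where $3(m-2)^2+8=40/3=2\kappa$.
\end{itemize}
In every case the coefficient of $Y_{m-q}$ is zero. Each sine coefficient of $Qf$ is therefore a finite combination of bounded functions, so the singular coefficients vanish and $Qf\in E(\lambda)$. In case (d) this space has dimension one. \qed

\section{Solution of the leader problem}\label{sec5}

The sides of $T_*$ lie on octahedral mirrors and its angles are $2\pi/3$, so Theorem \ref{integrals}(a) applies. The closure of $T_*$ is contained in the cap $\theta\leq\theta_1$, and meets the boundary of this cap only at the vertices.

\subsection{Proof of Theorem \ref{exact}}\leavevmode

\textit{Step 1. Convergence.} Put $b_k=a_k/(3k)!$. Then \eqref{rec} becomes $b_{k+1}=\alpha_kb_k+\beta_kb_{k-1}$, with
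\begin{equation*}
\alpha_k=-\frac7{\sqrt8}\Big(1-\frac5{2k}+O(k^{-2})\Big),\qquad\beta_k=1-\frac5k+O(k^{-2}).
\end{equation*}
For $\gamma_k=8^{k/2}k^{-2}$ we obtain
\begin{equation*}
|\alpha_k|\gamma_k+|\beta_k|\gamma_{k-1}=\gamma_{k+1}\Big(1-\frac9{16k}+O(k^{-2})\Big),
\end{equation*}
which is at most $\gamma_{k+1}$ for large $k$. By induction, $b_k=O(\gamma_k)$. Since $\tan^3(\theta_1/2)=8^{-1/2}$, the estimate \eqref{Rest} shows that the terms of \eqref{Phi} are $O(k^{-2})$ uniformly for $\theta\leq\theta_1$. So $\Phi_{\lambda,\mu}$ is continuous on the closed cap. In the open cap it is an analytic solution of $\Delta\Phi+\lambda\Phi=0$, and the series may be differentiated termwise.

\medskip
\textit{Step 2. Symmetric joint eigenfunctions.} Near the center of $T_*$, every symmetric solution of $\Delta f+\lambda f=0$ has an expansion
\begin{equation*}
f=a_0'Y_0+\sum_{k\geq1}a_k'(Y_{3k}+Y_{3k}^*).
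\end{equation*}
Apply \eqref{Q4} and compare the Fourier modes $e^{3ik\varphi}$, $k\geq0$. The equation $Q_4f=\mu f$ is equivalent to $(D(0)-\mu)a_0'=\sqrt2\,a_1'$ together with \eqref{rec} for $(a_k')$. Hence the symmetric solutions of
\begin{equation}\label{joint}
\Delta f+\lambda f=0,\qquad Q_4f=\mu f
\end{equation}
are exactly the multiples of $\Phi_{\lambda,\mu}$.

If $\Phi_{\lambda,\mu}\in E(\lambda)$, it is odd under reflection in the side through $e_3$. The meridian $\varphi=0$ crosses this side at a right angle, so \eqref{quant} holds.

\medskip
\textit{Step 3. The two conditions are sufficient.} Assume \eqref{quant}, and write $\Phi=\Phi_{\lambda,\mu}$. Let $\sigma$ be the reflection in the plane $x_1+x_2=0$, and put $g=\Phi+\Phi\circ\sigma$ near $e_3$. This function solves \eqref{joint}, and it is even with respect to both perpendicular mirrors $x_1=\pm x_2$. In polar coordinates about $e_3$, with the azimuth measured from one of these mirrors,
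\begin{equation*}
g=c_0Y_0+\sum_{k\geq1}c_k(Y_{2k}+Y_{2k}^*).
\end{equation*}
By \eqref{quant}, $g$ and its second derivative along the mirror $x_1=x_2$ vanish at $e_3$. Hence $c_0=c_1=0$.

Suppose that $k\geq2$ is the first index with $c_k\neq0$. By Lemma \ref{action}(b), the Fourier mode of order $2k-4$ in $Q_4g-\mu g$ is a non-zero multiple of $c_kY_{2k-4}$, since all other contributions come from smaller indices. This contradicts \eqref{joint}, so $g=0$.

Thus $\Phi$ vanishes on the side near $e_3$. By analyticity it vanishes on that whole side, and by symmetry on all three. It is bounded by Step 1, so Lemma \ref{vertex} gives $\Phi\in E(\lambda)$. It is non-zero, being equal to $1$ at the center. In particular, $\lambda$ is real.

\medskip
\textit{Step 4. Completeness.} Let $f,g\in E(\lambda)$ be real, and consider the vector field
\begin{equation*}
X=\sum_{j=1}^3\big[(L_j^3f)\,g-(L_j^2f)(L_jg)+(L_jf)(L_j^2g)-f\,L_j^3g\big]L_j.
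\end{equation*}
The fields $L_j$ are divergence-free, so $\operatorname{div}X=(Q_4f)g-f\,Q_4g$. The reflection in a side permutes the $L_j$ up to sign, and changes the signs of both $f$ and $g$, extended by reflection. It therefore preserves $X$, which means that $X$ is tangent to the sides. By \eqref{lead} with $m_1=3/2$, the field $X$ is bounded near the vertices. The divergence theorem now gives
\begin{equation*}
\int_{T_*}(Q_4f)\,g=\int_{T_*}f\,Q_4g.
\end{equation*}

So $Q_4$ is a self-adjoint operator on $E(\lambda)$, and it commutes with permutations of the coordinates. The symmetric part of $L^2(T_*)$ thus has an orthogonal basis of joint eigenfunctions of $\Delta$ and $Q_4$, with real eigenvalues. By Steps 2 and 3, these are, up to normalization, exactly the $\Phi_{\lambda,\mu}$ with $(\lambda,\mu)\in\Sigma$. The first eigenfunction is simple and symmetric, which gives the last assertion. \qed

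\subsection{Proof of Proposition \ref{cf}}
Use polar coordinates about the vertex $v=(1,1,-1)/\sqrt3$. The sides through $v$ pass through $e_1$ and $e_2$, so \eqref{Q4} holds with these sides at $\varphi=0$ and $\varphi=2\pi/3$. Every point of the opposite side has scalar product at most $-1/3$ with $v$. Hence $T_*$ contains the sector $\{\theta<\pi-\theta_1,\ 0<\varphi<2\pi/3\}$.

It follows that $T_*$ lies strictly between the lune of angle $2\pi/3$ and its half $\{\theta<\pi/2\}$, whose exponents are $3/2$ and $5/2$. Therefore $3/2<p<5/2$, and $\Pi_k\neq0$ for all $k\geq0$.

In the sector, symmetry about the bisector gives
\begin{equation*}
f_1=\sum_{k\geq0}c_k\,R_{3k+3/2}(\theta)\sin\big((3k+\tfrac32)\varphi\big),
\end{equation*}
and $c_0\neq0$ by positivity. By \eqref{Q4}, the equation $Q_4f_1=\mu f_1$ reads
\begin{equation}\label{rec2}
(D_k-\mu)\,c_k=\sqrt2\,\big[k\,\Pi_{k-1}\,c_{k-1}+(k+1)\,c_{k+1}\big],\qquad k\geq0,
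\end{equation}
where the first term on the right is absent for $k=0$.

The numbers $d_k=c_k/\Gamma(3k+\frac52)$ satisfy a recurrence whose limiting characteristic equation is $\rho^2+(7/\sqrt8)\rho-1=0$. Its roots are $1/\sqrt8$ and $-\sqrt8$. By Perron's theorem \cite[Section 2]{Ga}, there are two solutions whose successive ratios tend to these two roots. The sine coefficients of $f_1$ are bounded for each $\theta<\pi-\theta_1$, that is, for $\tan(\theta/2)<\sqrt2$. With \eqref{Rest} this gives $\limsup|d_k|^{1/k}\leq1/\sqrt8$. Hence $(c_k)$ is the minimal solution of \eqref{rec2}, meaning that it is negligible compared with every independent solution.

Pincherle's theorem \cite[Theorem 1.1]{Ga} states that the ratio $c_1/c_0$ of a minimal solution is the value of the continued fraction obtained by iterating
\begin{equation*}
\frac{c_k}{c_{k-1}}=\frac{\sqrt2\,k\,\Pi_{k-1}}{D_k-\mu-\sqrt2\,(k+1)\,c_{k+1}/c_k},\qquad k\geq1.
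\end{equation*}
The case $k=0$ of \eqref{rec2} is $D_0-\mu=\sqrt2\,c_1/c_0$, and \eqref{contfrac} follows. \qed

\end{document}
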